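\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\newcommand{\OO}{\mathcal O}
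\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\WW}{\mathcal W}
\newcommand{\NN}{\mathcal N}
\newcommand{\YY}{\mathfrak Y}
\newcommand{\BB}{\mathfrak B}
\newcommand{\CC}{\mathfrak C}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sDiff}{\mathcal Di\!f\!f}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\title[Divisors of Beauville--Bogomolov type and abundance]
{Divisors of Beauville--Bogomolov type and abundance in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In every dimension and every positive characteristic, a divisor with torsion
normal bundle is semiample if it admits a Beauville--Bogomolov decomposition.
This gives new cases of abundance in numerical dimension one.
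\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In characteristic $p>3$ the abundance conjecture is now a theorem in dimension
three, and the question is what happens beyond it.

\smallskip
\noindent\textbf{Abundance conjecture.}
\emph{If $(X,\Delta)$ is a projective lc pair and $K_X+\Delta$ is nef, then
$K_X+\Delta$ is semiample.}

\smallskip
A proof in characteristic zero, in all dimensions, is given in the preprint
\cite{OAI26a}. For threefolds in characteristic $p$ the last case to be settled
was numerical dimension $\nu=1$. Bernasconi, Witaszek and Xu treated $p>42$
\cite{BWX26}, and the preprints \cite{OAI26b,OAI26c} treat $p>3$; see also
\cite{Du26}. As in the complex arguments of Miyaoka and Kawamata
\cite{Miy88,Kaw92}, one has to move a Calabi--Yau divisor $S$ with torsion
normal bundle. The serious case is the irregular one, in which $H^1(\OO)\neq0$
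on a cover of $S$. Both existing proofs of that case use $\dim S=2$
essentially. In \cite{BWX26} it enters through the cup product on a
two-dimensional $H^1(\OO)$, and in \cite{OAI26b} through a comparison of three
rows of cohomology.

Here we give a different argument, which works for all $p$ and in all
dimensions when the irregularity comes from an abelian factor. Throughout, $k$
is algebraically closed of characteristic $p>0$.

\begin{definition}\label{def:decomposed}
A projective variety $Y$ is \emph{decomposed} if there are an abelian variety
$A$ acting on $Y$, an isogeny $A\to B$, and an $A$-equivariant morphism
$\pi:Y\to B$ whose scheme-theoretic fibre $Z=\pi^{-1}(0)$ satisfies
\begin{equation}\label{eq:fibre}
 H^0(Z,\OO_Z)=k,\qquad H^1(Z,\OO_Z)=0,\qquad \Pic(Z)_{\mathrm{tors}}=0 .
\end{equation}
A variety is \emph{of Beauville--Bogomolov type} if it has a decomposed finite
\'etale Galois cover.
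\end{definition}

Examples are the \'etale quotients of abelian varieties, and more generally of
products $A\times Z$ with $Z$ a simply connected variety satisfying
\eqref{eq:fibre}. Indeed, the Galois closure is then $A'\times Z$ for an
isogeny $A'\to A$. The abelian variety may be supersingular, $Z$ may be
singular, and $p$ may divide the degree of the cover.

\begin{theorem}\label{thm:main}
Let $X$ be a normal projective variety over $k$, and let $S\subset X$ be a
prime Cartier divisor of Beauville--Bogomolov type. If $\OO_X(S)|_S$ is
torsion, then $S$ is semiample. Thus $S$ supports a fibre of a morphism from
$X$ to a curve.
\end{theorem}

No assumption is made on $K_X$, whereas a relation between $K_X$ and $S$ is
a hypothesis in both \cite{BWX26} and \cite{OAI26b}. The theorem is a
higher-dimensional analogue of the results of Mumford and Ma\c sek on curves of
genus one \cite{Mum69,Mas93}. It fails in characteristic zero, by Serre's ruled
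surface over an elliptic curve \cite[VI.3]{Har70}. It fails for curves of genus
two in characteristic $p$, by Totaro's examples \cite{Tot09}.

\begin{theorem}\label{thm:abundance}
Let $(X,\Delta)$ be a projective lc pair over $k$, of any dimension, with
$K_X+\Delta$ nef, $\nu(K_X+\Delta)=1$ and $K_X+\Delta\sim_\Q D\geq0$. Suppose
that a prime divisor $S\subset\Supp D$ is a connected component of
$\Supp(D+\Delta)$, and that $X$ is smooth along $S$. If $S$ is of
Beauville--Bogomolov type, then $K_X+\Delta$ is semiample.
\end{theorem}

Theorems~\ref{thm:criterion} and~\ref{thm:singular} allow $X$ to be singular
along $S$, with a tame quasi-\'etale cover in place of the \'etale one. In
large characteristic the decomposition comes for free.

\begin{corollary}\label{cor:large-p}
For all $n,\delta$ there is an integer $p_0(n,\delta)$ with the following
property. If $p>p_0(n,\delta)$ and $\dim X=n$, then Theorems~\ref{thm:main}
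and~\ref{thm:abundance} apply to every smooth $S$ with $K_S\equiv0$ that has a
projective embedding of degree at most $\delta$.
\end{corollary}

The bound does not depend on $X$, $\Delta$ or $D$.

These results fall short of the conjecture, even for $\nu=1$. We assume
nonvanishing, and we do not treat reducible boundaries. Nor do we prove that
every Calabi--Yau variety in characteristic $p$ is of Beauville--Bogomolov
type; see \cite{PZ19} for results in that direction.

\subsection*{Outline of the proof}

Let $Y\to S$ be the decomposed cover, with group $G$. It extends to a cover
$\YY$ of the formal completion $\widehat X_S$. Let $\II$ be the ideal of $Y$,
and put $Y_T=V(\II^T)$. Totaro's criterion asks for a principal part along $S$,
that is, a generator of $\OO_X(lS)/\OO_X$. On $\YY$ we find a principal part
$f$, but it is only an eigenvector for $G$, with some character $\chi$. Its
powers $f^q$, for $q$ a power of $p$, are again principal parts. Other powers
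are not well defined, so they cannot be used to remove $\chi$. This is the
difficulty addressed in \cite[\S\S4--6]{BWX26}.

We cancel the character with a differential operator instead. Up to isogeny,
$A$ acts on every $Y_T$. Doubling $T$ costs only an isogeny of bounded degree.
Hence, for fixed $c$, the infinitesimal translations of $Y_T$ lift to
thickness about $2^cT$ as differential operators whose order is bounded
\emph{independently of $T$}. From them we build a multilinear operator $w$ with
character $\chi^{-q}$ and order of vanishing $O(T)$. The products $f^qw$ are
invariant. They give infinitely many principal parts for one fixed coherent
sheaf on $X$.

The obstruction space on $X$ is finite-dimensional. So $X\setminus S$ carries
an infinite-dimensional space of operators of bounded order. On the other hand,
this space is finite-dimensional unless $\YY$ has a nonconstant function with
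poles along $Y$. The norm of such a function satisfies Totaro's criterion.

The use of formal covers follows \cite{BWX26}. Playing Frobenius powers of a
principal part against a finite-dimensional $H^1$ is the idea behind
\cite[Lemma 4.1]{Tot09}. Lifting an action after multiplication by $p$ is in
the spirit of Drinfeld's rigidity lemma \cite[\S1.1]{Kat81}. The new ingredient
is the passage from functions to differential operators.

\subsection*{Organization}

Section~\ref{sec:prelim} contains the setting and basic facts on decomposed
varieties. Section~\ref{sec:actions} lifts the action of $A$ and constructs the
operators. Section~\ref{sec:contraction} constructs $f$ and proves the
finiteness statement. These are combined in Section~\ref{sec:criterion}.
Section~\ref{sec:abundance} deduces the results on abundance.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}\leavevmode

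\noindent$\bullet$ Varieties are integral, and $\dim X\geq2$. Boundaries are
effective $\Q$-divisors. Formal schemes are noetherian. Normality and
\'etaleness in codimension one refer to the rings of their affine open subsets.

\noindent$\bullet$ For an invertible ideal of definition $\II$ and a module
$\EE$ without $\II$-torsion, set $\EE(*)=\bigcup_j\II^{-j}\EE$. Similarly,
$\OO_X(*S)=\bigcup_j\OO_X(jS)$.

\noindent$\bullet$ For an $\OO$-module $\mathcal M$, let
$\sDiff^{m,d}(\OO,\mathcal M)$ be the sheaf of $k$-multilinear maps
$\OO^m\to\mathcal M$ that are differential operators of order at most $d$ in
each variable, in Grothendieck's sense. For $m=0$ it is $\mathcal M$. Its space
of global sections is $\Diff^{m,d}(\OO,\mathcal M)$. On a scheme $W$ of finite
type,
\begin{equation}\label{eq:jets}
 \Diff^{m,d}(\OO_W,\mathcal M)
   =\Hom\bigl((\mathcal P^d_W)^{\otimes m},\mathcal M\bigr),
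\end{equation}
where $\mathcal P^d_W$ is the coherent sheaf of $d$-jets. An operator of order
at most $d$ sends $\II^{j+d}$ into $\II^j\mathcal M$ for any ideal $\II$.
Operators extend uniquely to completions and along \'etale maps.

\noindent$\bullet$ A vector bundle on an abelian variety $B$ is
\emph{homogeneous} if it has a filtration whose quotients lie in $\Pic^0(B)$.
A coherent sheaf isomorphic to all its translates is locally free, and it is
homogeneous by a theorem of Miyanishi and Mukai \cite[Theorem 4.17]{Muk78}.
A nonzero map from a line bundle in $\Pic^0(B)$ to a homogeneous bundle is
injective with homogeneous cokernel. To see this, project to the top quotient
of the smallest filtration step containing the image.

\subsection{The formal cover}

\begin{setting}\label{set:cover}
Let $X$ be a normal projective variety and $S$ a prime $\Q$-Cartier divisor.
Let $\rho:\YY\to\widehat X_S=\YY/G$ be the quotient of a normal formal scheme
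by a finite group, with $\rho$ finite. Assume one of the following:
\begin{enumerate}
\item $\rho$ is a $G$-torsor;
\item $\rho$ is \'etale in codimension one and $p\nmid|G|$.
\end{enumerate}
Assume that $Y=\rho^*S$ is an integral Cartier divisor. This means that its
ideal $\II$ is invertible, and that $\II^l=\OO_X(-lS)\OO_\YY$ whenever $lS$ is
Cartier. Finally, assume that $Y$ is decomposed and $\II|_Y$ is torsion.
Write $Y_T=V(\II^T)$.
\end{setting}

In both cases $H^1(G,\rho_*\OO_\YY)$ vanishes on affine open subsets. Hence
\begin{equation}\label{eq:invariants}
 \rho_*\bigl(\OO_\YY(*)/\OO_\YY\bigr)^G=\OO_X(*S)/\OO_X .
\end{equation}

\begin{lemma}[{\cite[Lemma 4.1]{Tot09}}]\label{lem:totaro}
Let $E$ be an effective Cartier divisor on a normal projective variety $X$ over
$k$. If $\OO_X(E)|_E\simeq\OO_E$, then $E$ is semiample.
\end{lemma}

\subsection{Decomposed varieties}

Let $\pi:Y\to B$ be as in Definition~\ref{def:decomposed}. The kernel of
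$A\to\Aut(Y)$ lies in the kernel of $A\to B$. We divide by it and regard $A$ as
a subgroup of $\Aut(Y)$.

\begin{lemma}\label{lem:decomposed}\leavevmode
\begin{enumerate}
\item We have $\pi_*\OO_Y=\OO_B$ and $R^1\pi_*\OO_Y=0$. Every numerically
trivial line bundle on $Y$ is the pullback of an element of $\Pic^0(B)$.
\item Every automorphism $g$ of $Y$ descends to the variety $B$ and
normalizes $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By homogeneity, $\pi$ is flat and its closed fibres are isomorphic to $Z$.
By \eqref{eq:fibre}, $\Pic^0_Z=0$. A numerically trivial line bundle on $Z$ is
therefore torsion \cite[XIII, 4.6]{SGA6}, hence trivial. Now apply cohomology
and base change.

(ii) Every morphism $Z\to B$ has a point as its image. Otherwise there is a
smooth projective curve $C\to Z$ for which $\Pic^0(B)\to\Pic^0(C)$ is nonzero.
But this map factors through $\Pic^0(Z)=0$. Thus $\pi g$ contracts the fibres
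of $\pi$, and $g$ descends by (i).

Abelian subvarieties of the connected group $\Aut^0(Y)_{\mathrm{red}}$ are
central. So $A'=A+gAg^{-1}$ is an abelian variety. It acts on $B$ by
translations, through a homomorphism $A'\to B$. Let $A''$ be the reduced
identity component of the kernel. It acts on each closed fibre of $\pi$. Since
$\Pic^0_Z=0$, it preserves the class of an ample line bundle on that fibre. The
pullback of this bundle by an orbit map is translation invariant on $A''$,
hence numerically trivial. So all orbit maps are constant, and $A''=0$.
Therefore $\dim A'=\dim B$ and $A'=A$.
\end{proof}

In Setting~\ref{set:cover}, let $G_0$ be the kernel of the conjugation action
of $G$ on $A$, and set
\[
 \overline G=G/G_0,\qquad \gamma=|\overline G| .
\]
The elements of $G_0$ commute with all translations of $B$, so they act on $B$
by translations.

\section{Abelian varieties acting on finite thickenings}\label{sec:actions}

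\subsection{Lifting the action}

\begin{lemma}\label{lem:lift}
Let $W\subset W'$ be a square-zero extension of proper $k$-schemes, with ideal
$\KK$. Suppose that an abelian variety $A$ acts compatibly on $W$ and on the
$\OO_W$-module $\KK$. Then there is a unique action of $A$ on $W'$ in which $a$
induces the given action of $pa$ on both $W$ and $\KK$.
\end{lemma}

\begin{proof}
Let $L_W$ be the cotangent complex. Extensions of $W$ by $\KK$ are classified
by $\Ext^1(L_W,\KK)$, and the automorphism group of each is
$V=\Hom(\Omega_W,\KK)$ \cite[III.1.2]{Ill71}. These spaces are
finite-dimensional, and their formation commutes with base change to any
$k$-algebra $R$. They are thus linear representations of $A$. Such
representations are trivial, because $A$ is proper, reduced and connected.

Let $H(R)$ be the group of pairs $(a,\varphi)$, where $a\in A(R)$ and $\varphi$
is an automorphism of $W'_R$ inducing $a$ on $W_R$ and $\KK_R$. Since $a$ fixes
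the class of $W'_R$, the map $H(R)\to A(R)$ is surjective. So $H$ is a smooth
algebraic group, and
\[
 0\longrightarrow V\longrightarrow H\longrightarrow A\longrightarrow0
\]
is a central extension by a vector group. The commutator is a morphism
$A\times A\to V$, hence zero. Multiplication by $p$ on the commutative group
$H$ kills $V$. It therefore induces a homomorphism $A\to H$ lifting $[p]$. Two
such homomorphisms differ by an element of $\Hom(A,V)=0$.
\end{proof}

Set $T_i=2^i+1$, so that $T_{i+1}=2T_i-1$. The next statement does not involve
$X$. We will apply it to two different formal schemes.

\begin{proposition}\label{prop:tower}
Let $\YY$ be a formal $k$-scheme with an invertible ideal of definition $\II$.
Assume that $Y=V(\II)$ is a projective variety and $\II|_Y$ is torsion. Let a
finite group $G$ act on $\YY$ and normalize an abelian subvariety
$A\subset\Aut(Y)$. Then there are abelian subvarieties
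$A_i\subset\Aut(Y_{T_i})$, normalized by $G$, such that restriction induces
isogenies
\[
 \cdots\longrightarrow A_1\longrightarrow A_0\longrightarrow A,
 \qquad \deg(A_{i+1}\to A_i)\leq p^{2\dim A}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1. The first thickening.}
Let $r$ be the order of $\II|_Y$. The $r$-torsion of $\Pic(Y)$ is finite, so
$A$ fixes the class of $\II|_Y$. The lifts of elements of $A$ to this line
bundle form a central extension of $A$ by $\mathbb G_m$. It is commutative, as
in Lemma~\ref{lem:lift}, and its class is killed by $r$. Hence the action of
$A$ on $Y$ through $[r]$ lifts to $\II|_Y$. The lift is unique, since $A$ has
no nontrivial characters. Lemma~\ref{lem:lift} gives an action of $A$ on $Y_2$.
Let $A_0$ be its image in $\Aut(Y_2)$.

\smallskip
\noindent\emph{Step 2. Doubling the thickness.}
Suppose $A_i$ has been constructed, and put $T=T_i$. Since $A_i$ is smooth, it
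preserves the nilradical $\II/\II^T$ of $\OO_{Y_T}$. It therefore acts on
\[
 (\II/\II^T)^{\otimes T}=\II^T/\II^{2T-1},
\]
which is the square-zero ideal of $Y_T$ in $Y_{2T-1}$. Apply
Lemma~\ref{lem:lift} to $A_i$, and let $A_{i+1}$ be the image of the resulting
action. The composite $A_i\to A_{i+1}\to A_i$ is $[p]$, which gives the degree
bound. In both steps, uniqueness of the lifts shows that $G$ normalizes the new
group.
\end{proof}

\subsection{Operators with a prescribed character}

For an abelian variety $A'$, let $\Sigma_d(A')=\Spec\OO_{A',0}/\mm^{d+1}$.

\begin{lemma}\label{lem:faithful}
Let $g\neq1$ be a group automorphism of finite order of an abelian variety
$A'$. Then $g$ is not the identity on $\Sigma_{d_0}(A')$, where
$d_0=p^3\dim A'$.
\end{lemma}

\begin{proof}
Suppose it is. After taking a power, we may assume that $g$ has prime order
$\ell$. On the nonzero abelian subvariety $A''=(g-1)A'$ we have
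$1+g+\dots+g^{\ell-1}=0$. The kernel of the third iterate of Frobenius on $A''$
lies in $\Sigma_{d_0}(A')$. It is thus fixed by $g$, and so killed by $\ell$.
Hence $p^{3\dim A''}$ divides $\ell^{2\dim A''}$, which is impossible.
\end{proof}

Return to Setting~\ref{set:cover}. Let $\xi$ and $\eta$ be the generic points
of $S$ and $Y$. The ring $\OO_{Y_T,\eta}$ is a truncated discrete valuation
ring, \'etale over $\OO_{X,\xi}/\mm_\xi^T$. Write $\ord$ for the valuation of
its nonzero elements.

\begin{proposition}\label{prop:operators}
Fix an integer $c$ with $2^{c-1}\geq\gamma^2$. There is an integer $d$ with the
following property. For every $i\geq0$ and every character
$\psi:\overline G\to k^*$, there are an integer $0\leq m<\gamma$, an operator
\[
 w\in\Diff^{m,d}\bigl(\OO_{Y_{T_{i+c}}},\OO_{Y_{T_{i+c}}}\bigr),
\]
and an element $u\in\OO_{X,\xi}$ such that $w(u,\dots,u)\neq0$ and
\begin{equation}\label{eq:operator}
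 g(w)=\psi(g)w\quad(g\in G),\qquad
 \ord w(u,\dots,u)\leq\tfrac12\gamma^2T_i .
\end{equation}
\end{proposition}

\begin{proof}
Take the groups $A_i$ of Proposition~\ref{prop:tower}. The isogenies $A_i\to A$
are $G$-equivariant. So $G_0$ centralizes $A_i$, and $\overline G$ acts
faithfully on it. Put $T=T_i$ and $T'=T_{i+c}$. Then $T'\geq2^{c-1}T$.

\smallskip
\noindent\emph{Step 1. Operators on $Y_T$.}
Let $\Sigma=\Sigma_{d_0}(A_i)$, with $d_0=p^3\dim A$. The action of $A_i$ gives
a homomorphism of sheaves of algebras
\[
 \alpha^*:\OO_{Y_T}\longrightarrow\OO(\Sigma)\otimes_k\OO_{Y_T}
\]
which is the identity modulo $\mm$. For a linear form $y$ on $\OO(\Sigma)$, set
$D_y=(y\otimes1)\alpha^*$. Since $\mm^{d_0+1}=0$, this is a differential
operator of order at most $d_0$. Conjugation by $g\in G$ sends $D_y$ to
$D_{gy}$.

Let $1\neq g\in\overline G$. If $D_{gy}=D_y$ for all $y$, then $g$ is the
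identity on $\Sigma$, because $A_i$ is a subgroup scheme of $\Aut(Y_T)$. This
contradicts Lemma~\ref{lem:faithful}. As $k$ is infinite, we can therefore
choose $y$ so that the operators $D_{gy}$, $g\in\overline G$, are pairwise
distinct.

The sheaf $\OO_{Y_T}$ is filtered by line bundles on the integral scheme $Y$,
so it embeds in its stalk at $\eta$. Hence the $D_{gy}$ are distinct on
$\OO_{Y_T,\eta}$. By \'etaleness they are distinct on $\OO_{X,\xi}$. Avoiding
finitely many proper subspaces again, we find $u\in\OO_{X,\xi}$ such that
\begin{equation}\label{eq:distinct}
 \text{the elements }D_{gy}(u)\in\OO_{Y_T,\eta},\ g\in\overline G,
 \text{ are pairwise distinct.}
\end{equation}

\smallskip
\noindent\emph{Step 2. Lifting with bounded order.}
The isogeny $A_{i+c}\to A_i$ is flat of degree at most $e=p^{2c\dim A}$. Let
$(R,\mm)\to(R',\mm')$ be the map of local rings at the origins. Then
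\[
 R/\mm^{d_0+1}\hookrightarrow R'/\mm^{d_0+1}R',\qquad (\mm')^e\subset\mm R' .
\]
Set $d=e(d_0+1)$, which does not depend on $i$. Extend $y$ along the injection.
This gives a linear form $\tilde y$ on $\OO(\Sigma_d(A_{i+c}))$. The operators
$D_{g\tilde y}$ on $\OO_{Y_{T'}}$ have order at most $d$, and they induce the
$D_{gy}$ modulo $\II^T$.

\smallskip
\noindent\emph{Step 3. The eigenvector.}
For $0\leq m<\gamma$, set
\[
 w_m(u_1,\dots,u_m)=\sum_{g\in\overline G}\psi(g)^{-1}
      D_{g\tilde y}(u_1)\cdots D_{g\tilde y}(u_m).
\]
Then $g(w_m)=\psi(g)w_m$. Put $x_g=D_{g\tilde y}(u)\in\OO_{Y_{T'},\eta}$. By
\eqref{eq:distinct}, the Vandermonde matrix $(x_g^m)_{m,g}$ has determinant of
valuation at most
\[
 \tbinom\gamma2(T-1)\leq\tfrac12\gamma^2T<T' .
\]
This matrix sends the vector of units $(\psi(g)^{-1})_g$ to
$(w_m(u,\dots,u))_m$. Multiplying by its adjugate shows that the determinant
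lies in the ideal generated by the $w_m(u,\dots,u)$. Hence some $w_m$ satisfies
\eqref{eq:operator}.
\end{proof}

\section{Contraction onto the abelian factor}\label{sec:contraction}

Keep Setting~\ref{set:cover}. By Lemma~\ref{lem:decomposed},
$\II|_Y=\pi^*\NN$ for a torsion line bundle $\NN$ on $B$. On the topological
space of $B$, set
\[
 \OO_\BB=\pi_*\OO_\YY,\qquad\JJ=\pi_*\II .
\]
The same lemma gives $\pi_*(\II^j/\II^{j+1})=\NN^j$ and
$R^1\pi_*(\II^j/\II^{j+1})=0$. So, over an affine open $V\subset B$, sections
lift from each thickening of $\pi^{-1}(V)$ to the next. If $\NN|_V$ is trivial,
a generator lifts to a generator $t$ of $\II$ on $\pi^{-1}(V)$. The ring
$\OO_\BB(V)$ is $t$-adically complete and has no $t$-torsion. Its quotient by
$t$ is the smooth algebra $\OO_B(V)$. Thus
\[
 \OO_\BB(V)\simeq\OO_B(V)[[t]] .
\]
We obtain a regular formal scheme $\BB$ with invertible ideal of definition
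$\JJ$. It carries an action of $G$ and an equivariant morphism $\YY\to\BB$,
with $\JJ\OO_\YY=\II$ and $\JJ|_B=\NN$. Write $\BB_T=V(\JJ^T)$.

\subsection{A principal part on the cover}

\begin{proposition}\label{prop:principal-part}
There are an integer $M\geq1$, a character $\chi$ of $\overline G$, and a
generating section $f\in H^0(\YY,\II^{-M}/\OO_\YY)$ such that
$g(f)=\chi(g)f$ for all $g\in G$.
\end{proposition}

\begin{proof}
We show that $\BB/G_0$ is again a formal neighbourhood of an abelian variety,
even if $G_0$ is wildly ramified along $B$.

\smallskip
\noindent\emph{Step 1. The quotient.}
Cover $\BB$ by finitely many $G_0$-stable affine open subsets $\Spf R$ with
$\JJ=(t)$. Put $v=\prod_{g\in G_0}g(t)$, which is a unit times $t^{|G_0|}$.
Lift finitely many algebra generators of $R/t$ to $R$. Let $z_1,\dots,z_s$ be
the coefficients of their characteristic polynomials under $G_0$. Then $R/vR$
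is finite over $k[z_1,\dots,z_s]$, so $R$ is finite over
$k[z_1,\dots,z_s][[v]]$. Therefore $R^{G_0}$ is a $v$-adically complete
noetherian normal domain, and $R$ is finite over it.

These rings define a formal scheme $\CC$ with an action of $\overline G$. Set
$\KK=\JJ\cap\OO_\CC$ and $C=V(\KK)$. Then $\KK$ is a prime ideal of height one,
and $B\to C$ is finite and surjective.

\smallskip
\noindent\emph{Step 2. Homogeneity.}
Put $h=2|G_0|$. Then $t^hR\cap R^{G_0}=v^2R^{G_0}$ is contained in $\KK^2$.
Apply the Artin--Rees lemma to the $R^{G_0}$-linear map
$x\mapsto(gx-x)_{g\in G_0}$. It shows that, for $T\gg0$, every invariant of
$R/t^T$ is congruent modulo $t^h$ to an element of $R^{G_0}$. Hence
\[
 C':=V(\JJ^h\cap\OO_\CC)
\]
is the scheme-theoretic image of $\BB_h\to\BB_T/G_0$.

Apply Proposition~\ref{prop:tower} to $\BB$ and $G_0$, with $B$ acting on
itself. For $T=T_i\gg0$ we get an abelian variety $B_i$ acting on $\BB_T$,
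transitively on $B$. It commutes with $G_0$, because $G_0$ centralizes $B$ and
$B_i\to B$ is an equivariant isogeny. Quotients by finite groups and
scheme-theoretic images commute with flat base change. So $B_i$ acts on $C'$.

This action is transitive on $C=C'_{\mathrm{red}}$, so $C$ is isomorphic to an
abelian variety. The sheaf $\KK/\KK^2$ is the conormal sheaf of $C$ in $C'$. It
is invariant under $B_i$, hence locally free. Its rank is one, by normality of
$\CC$. By Nakayama's lemma $\KK$ is invertible. As $\BB$ is regular,
$\KK\OO_\BB=\JJ^b$ for some $b\geq1$.

\smallskip
\noindent\emph{Step 3. The section.}
The line bundle $\KK|_C$ pulls back to $\NN^b$, so it is torsion. Let $r$ be
its order. For $0<j<r$, the bundle $\KK^{-j}|_C$ is a nontrivial element of
$\Pic^0(C)$, and all its cohomology vanishes. Consequently
\[
 H^0(\CC,\KK^{-r}/\OO_\CC)\xrightarrow{\ \sim\ }H^0(C,\KK^{-r}|_C)=k .
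\]
The group $\overline G$ acts on this line by a character $\chi$. Let $f$ be the
pullback of a nonzero element to $\YY$, and put $M=rb$.
\end{proof}

\subsection{Finiteness of formal operators}

\begin{lemma}\label{lem:rank}
Assume that $H^0(\BB,\OO_\BB(*))=k$. Let $\EE$ be a $\JJ$-adically separated
$\OO_\BB$-module without $\JJ$-torsion. If $\EE/\JJ\EE$ embeds in a homogeneous
bundle $\WW$ on $B$, then
\[
 \dim_kH^0(\BB,\EE(*))\leq\rk\WW .
\]
\end{lemma}

\begin{proof}
We use induction on $\rk\WW$. If $\WW=0$, then $\EE=0$ by separatedness. In
general, let $0\neq s\in H^0(\EE(*))$, and take the largest $j$ with
$s\in H^0(\JJ^j\EE)$. Then $s$ defines a map $\iota:\JJ^{-j}\to\EE$ whose
reduction $\NN^{-j}\to\WW$ is nonzero. This reduction is injective, with
homogeneous cokernel $\WW'$. By induction on $l$ it follows that
\begin{equation}\label{eq:strict}
 \iota^{-1}(\JJ^l\EE)=\JJ^{l-j}\qquad(l\geq0).
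\end{equation}
Thus $\iota$ is injective, and its cokernel $\EE'$ has no $\JJ$-torsion.
Moreover $\EE'/\JJ\EE'$ embeds in $\WW'$.

We check that $\EE'$ is separated. Suppose that a section $x$ of $\EE$ over an
open set $V$ lies in $\iota(\JJ^{-j})+\JJ^l\EE$ for every $l$. By
\eqref{eq:strict}, there is a unique $x_l\in H^0(V,\JJ^{-j}/\JJ^{l-j})$ with
$x\equiv\iota(x_l)$ modulo $\JJ^l\EE$. Since $\EE$ is separated,
$x=\iota(\lim x_l)$.

The induction hypothesis now applies to $\EE'$. We conclude from the exact
sequence $0\to\OO_\BB(*)\to\EE(*)\to\EE'(*)\to0$.
\end{proof}

\begin{proposition}\label{prop:finite}
If $H^0(\YY,\OO_\YY(*))=k$, then
$\bigcup_j\Diff^{m,d}(\OO_\YY,\II^{-j})$ is finite-dimensional for all $m$
and $d$.
\end{proposition}

\begin{proof}
Set
\[
 \EE=\pi_*\sDiff^{m,d}(\OO_\YY,\OO_\YY),\qquad
 \WW=\pi_*\sDiff^{m,d}(\OO_\YY,\OO_Y).
\]
The space in question is $H^0(\EE(*))$. The module $\EE$ is separated and has
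no $\JJ$-torsion. An operator with values in $\II$ is locally $t$ times an
operator of the same order. Hence $\EE/\JJ\EE\subset\WW$.

Choose $T=T_i>d$. An operator with values in $\OO_Y$ kills $\II^T$ in each
variable, so
\[
 \WW=\pi_*\sDiff^{m,d}(\OO_{Y_T},\OO_Y).
\]
This sheaf is coherent by \eqref{eq:jets}. The group $A_i$ acts on $Y_T$ and
induces all translations of $B$. Thus $\WW$ is isomorphic to each of its
translates, and so is homogeneous. Since
$H^0(\OO_\BB(*))=H^0(\OO_\YY(*))=k$, Lemma~\ref{lem:rank} applies.
\end{proof}

\section{The semiampleness criterion}\label{sec:criterion}

\begin{theorem}\label{thm:criterion}
In Setting~\ref{set:cover}, the divisor $S$ is semiample.
\end{theorem}

\begin{proof}
Take $f$, $M$ and $\chi$ from Proposition~\ref{prop:principal-part}. Fix $c$
with $2^{c-1}\geq p\gamma^2$, and let $d$ be given by
Proposition~\ref{prop:operators}.

\smallskip
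\noindent\emph{Step 1. Invariant principal parts of operators.}
For each $i$ with $\gamma^2T_i\geq M$, choose a power $q$ of $p$ such that
\[
 \gamma^2T_i\leq qM<p\gamma^2T_i .
\]
Then $qM\leq2^{c-1}T_i\leq T_{i+c}$. The $q$-th power map is additive and
preserves $\OO_\YY$. So $f^q$ is a well-defined generating section of
$\II^{-qM}/\OO_\YY$, with character $\chi^q$. This sheaf is a module over
$\OO_{Y_{T_{i+c}}}$.

Apply Proposition~\ref{prop:operators} with $\psi=\chi^{-q}$, and call the
resulting data $m_i$, $w_i$ and $u_i$. The operator
\[
 \Phi_i=f^qw_i\in\Diff^{m_i,d}\bigl(\OO_\YY,\OO_\YY(*)/\OO_\YY\bigr)
\]
is $G$-invariant. By \eqref{eq:operator}, the element $\Phi_i(u_i,\dots,u_i)$
has a pole along $Y$ of order at least
\begin{equation}\label{eq:pole}
 qM-\tfrac12\gamma^2T_i\geq\tfrac12\gamma^2T_i .
\end{equation}
Since $m_i<\gamma$, there is an $m$ such that $m_i=m$ for infinitely many $i$.

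\smallskip
\noindent\emph{Step 2. Global operators.}
Put $\mathcal P=(\mathcal P^d_X)^{\otimes m}$. By \eqref{eq:jets} and
\eqref{eq:invariants}, these $\Phi_i$ restrict to homomorphisms
$\mathcal P\to\OO_X(*S)/\OO_X$. As $\mathcal P$ is coherent, any
finite-dimensional space of such homomorphisms has bounded pole order along
$S$. But $u_i\in\OO_{X,\xi}$, and \eqref{eq:pole} tends to infinity. So the
middle term of the exact sequence
\[
 \Hom\bigl(\mathcal P,\OO_X(*S)\bigr)\longrightarrow
 \Hom\bigl(\mathcal P,\OO_X(*S)/\OO_X\bigr)\longrightarrow
 \Ext^1(\mathcal P,\OO_X)
\]
is infinite-dimensional. The last term is finite-dimensional because $X$ is
projective. Therefore $\Diff^{m,d}(\OO_X,\OO_X(*S))$ is infinite-dimensional.

\smallskip
\noindent\emph{Step 3. A formal function.}
An operator in this space takes values in $\OO_X(lS)$ for some Cartier multiple
$lS$. It extends uniquely to $\widehat X_S$. Let $\Spf R$ be an affine open
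subset of $\widehat X_S$, with inverse image $\Spf R'$ in $\YY$. The operator
extends uniquely to the open set where $\Spec R'\to\Spec R$ is \'etale. The
complement has codimension at least two and $R'$ is normal, so the extension
sends $(R')^m$ into $\II^{-l}$. By uniqueness these extensions glue. We get an
injection
\[
 \Diff^{m,d}\bigl(\OO_X,\OO_X(*S)\bigr)\hookrightarrow
 \bigcup_j\Diff^{m,d}(\OO_\YY,\II^{-j}).
\]
By Step 2 and Proposition~\ref{prop:finite}, there is a nonconstant
$\varphi\in H^0(\YY,\OO_\YY(*))$.

\smallskip
\noindent\emph{Step 4. Descent.}
Let $j$ be the order of $\varphi$ along $Y$. If $j=0$, then $\varphi|_Y$ is a
constant, which we subtract. So we may assume $j\neq0$. The leading term of
$\varphi$ is a nonzero section of the torsion line bundle $\II^j|_Y$. It
vanishes nowhere, since $Y$ is a projective variety. Hence $\varphi$ generates
$\II^j$. Replacing $\varphi$ by its inverse if necessary, we may assume $j<0$.

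A suitable power of $\prod_{g\in G}g(\varphi)$ is then an invariant generator
of $\II^{-l}$, with $l>0$ and $lS$ Cartier. It is thus a generator of
$\OO_X(lS)$ on $\widehat X_S$. In particular $\OO_X(lS)|_{lS}$ is trivial, and
Lemma~\ref{lem:totaro} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The decomposed Galois cover $Y\to S$ lifts uniquely to a $G$-torsor
$\YY\to\widehat X_S$. The completion is normal by excellence, and hence so is
$\YY$. We are in Setting~\ref{set:cover}, so $S$ is semiample. As
$S|_S\equiv0$, the associated contraction maps onto a curve.
\end{proof}

\section{Proof of the abundance statements}\label{sec:abundance}

\begin{theorem}\label{thm:singular}
Let $(X,\Delta)$ be a projective pair over $k$ with $X$ normal, $K_X+\Delta$
nef and $K_X+\Delta\sim_\Q D\geq0$. Let $S$ be a prime divisor which is a
connected component of $\Supp D$, and assume $(K_X+\Delta)|_S\sim_\Q0$. Suppose
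that $\widehat X_S$ has a cover $\rho$ as in \textup{(i)} or \textup{(ii)} of
Setting~\ref{set:cover}, such that $\rho^*S$ is an integral Cartier divisor and
is decomposed. Then $K_X+\Delta$ is semiample.
\end{theorem}

\begin{proof}
Near $S$ we have $D=aS$ with $a>0$. So $S$ is $\Q$-Cartier and $\II|_Y$ is
torsion. By Theorem~\ref{thm:criterion}, $S$ supports a fibre of a morphism
$h:X\to C$ to a smooth curve, with connected fibres. The other components of
$D$ miss this fibre, so they are vertical.

Let $F$ be a fibre of $h$, and let $D_F$ be the part of $D$ supported on $F$.
Take the least $\lambda\geq0$ for which $E=\lambda F-D_F$ is effective. Then
$E$ is $\Q$-Cartier and omits a component of $F$. If $E\neq0$, connectedness
gives a curve $\Gamma\subset F$ which meets $E$ and is not contained in it.
Then $D\cdot\Gamma=-E\cdot\Gamma<0$, contrary to nefness. Thus $D$ is the
pullback of a nonzero effective $\Q$-divisor on $C$, and it is semiample.
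\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abundance}]
As in the proof of Theorem~\ref{thm:main}, the cover $Y\to S$ extends to
$\widehat X_S$. By Theorem~\ref{thm:singular}, it suffices to show that
$\OO_X(S)|_S$ is torsion.

Let $H$ be ample and $n=\dim X$. Since $D$ is nef and effective with
$D^2\cdot H^{n-2}=0$, we have $D\cdot S\cdot H^{n-2}=0$. So the nef divisor
$D|_S$ is numerically trivial. Near $S$, write $D=aS$ and $\Delta=bS$, with
$a>0$ and $b\leq1$. Adjunction gives
\[
 K_S\sim_\Q(a+1-b)S|_S\equiv0,\qquad a+1-b>0 .
\]
It remains to see that $\omega_S$ is torsion. Its pullback $\omega_Y$ equals
$\pi^*P$ for some $P\in\Pic^0(B)$, by Lemma~\ref{lem:decomposed}. The dualizing
sheaf is $A$-linearized, so its pullback by an orbit map $A\to Y$ is trivial.
Hence $P$ becomes trivial on $A$, and is torsion. Taking the norm along
$Y\to S$ shows that $\omega_S$ is torsion.
\end{proof}

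\begin{proof}[Proof of Corollary~\ref{cor:large-p}]
Consider smooth projective varieties $S$ of dimension $n-1$ and degree at most
$\delta$ with $K_S\equiv0$, over all algebraically closed fields. We claim that
those which are not of Beauville--Bogomolov type occur in only finitely many
characteristics.

These varieties have finitely many Hilbert polynomials
\cite[XIII, 6.11]{SGA6}, and the condition $K\equiv0$ is open
\cite[XIII, 4.7]{SGA6}. So they are the geometric fibres of a smooth projective
family over a scheme $H$ of finite type over $\Z$. Suppose the claim fails.
Then there is an integral closed subscheme $H'\subset H$, dominating $\Spec\Z$,
in which the points giving counterexamples are dense.

Embed the function field of $H'$ in $\mathbb C$. By the decomposition theorem
\cite{Bea83}, the resulting complex variety has a finite \'etale Galois cover
$A\times Z$, with $A$ abelian and $Z$ simply connected. In particular
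$\Pic^\tau_Z=0$. These data spread out over a finitely generated subring
$R\subset\mathbb C$, with a dominant morphism $\Spec R\to H'$. After localizing
$R$, the model of $Z$ is smooth with geometrically connected fibres. Its
relative $\Pic^\tau$ is of finite type \cite[XIII, 4.7]{SGA6}, so it is trivial
after a further localization. Then every geometric fibre of this model
satisfies \eqref{eq:fibre}.

The image of $\Spec R$ contains a dense open subset of $H'$, and no point of
this image gives a counterexample. This is a contradiction.
\end{proof}

\end{document}
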